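\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[total={158mm,215mm}]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\lap}{\lessapprox}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Helson zeta-functions along polynomials:\\ Mittag-Leffler theorems and cancellation\\ beyond the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that there is a completely multiplicative unimodular function $\chi$ such that $\sum\chi(R(n))n^{-s}$ is entire for every non-constant rational function $R\in\Q(X)$, and such that $\sum_{n\le x}\chi(R(n))\ll_R x^{1/2-10^{-7}}$ whenever $R$ has at least two distinct zeros or poles. Thus a single function has better than square-root cancellation in all of its Chowla correlations and along all non-linear irreducible polynomials. We also prove a simultaneous Mittag-Leffler theorem for these series. Apart from the linear relations that come from affine changes of variable, each series may be given its own poles, principal parts and maximal domain of meromorphy, while the zeros and poles of $\sum\chi(n)n^{-s}$ are prescribed as well. This carries the theory of Seip, Bochkov--Romanov and Andersson from one Euler product to infinitely many series without Euler products.
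\end{abstract}

Throughout, $\chi$ is a completely multiplicative function with $|\chi(n)|=1$, extended to $\Q^\times$ with $\chi(-1)=1$. For a non-constant $R\in\Q(X)$ let
\[
 \zeta_\chi(s;R)=\sum_{n=1}^\infty\frac{\chi(R(n))}{n^s},\qquad(\sigma=\Re s>1),
\]
where zeros and poles of $R$ are omitted from the sum. The choice $R=X$ gives the Helson zeta-function $\zeta_\chi(s)$, and $R=X/(X+h)$ gives the shifted convolution $\sum\chi(n)\overline{\chi(n+h)}n^{-s}$. Call $R$ \emph{proper} if it is not of the form $c(X-b)^k$, that is, if its zeros and poles occupy at least two points of $\C$. By a \emph{random} $\xi$ we mean a completely multiplicative function whose values at the primes are independent and uniform on the unit circle.

\begin{thm}\label{thm1}
There is a $\chi$ such that $\zeta_\chi(s;R)$ is entire for every non-constant $R\in\Q(X)$, the function $\zeta_\chi$ has no zeros, and for every proper $R$
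\[
 \sum_{n\le x}\chi(R(n))\ll_R x^{1/2-10^{-7}},\qquad \zeta_\chi(s;R)\ll_R(2+|s|)^{C(1+|\sigma|)},
\]
with $C$ absolute. In fact, for almost every random $\xi$ there is such a $\chi$ with $|\chi(p)-\xi(p)|\le p^{-1/2+10^{-5}}$ for all primes $p$.
\end{thm}

Our theorems rest on Lemmas \ref{adm} and \ref{main}, whose statements and proofs are postponed. To apply them we sort the rational functions into classes. Two proper functions $R$ and $R_0$ are in the same \emph{class} if
\begin{equation}\label{rel}
 R(X)=cR_0(aX+b)^{\pm1},\qquad a,b,c\in\Q,\quad a>0.
\end{equation}
An affine map of positive slope that preserves a finite set of at least two points is the identity, so $a,b,c$ and the sign are unique. In each class fix an $R_0$ that is positive for large $X$. To the function $R$ in \eqref{rel} attach the progression $A(R)=a\Z+b\subset\Q$.

Let $R_1,R_2,\dots$ list the functions $R_0(X+r)$, for all classes and all $r\in\Q\cap[0,1)$, together with the powers $X^k$, $k\ge1$. If $R_j$ is proper, let $N_j$ be the set of positive integers and let $\psi$ run through the functions $e^{2\pi i\alpha n}$, $\alpha\in\Q/\Z$. If $R_j=X^k$, let $N_j$ be the set of primes and let $\psi$ run through the primitive Dirichlet characters. With $\delta_n$ the unit mass at $n$, put
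\[
 \mu_{j,\psi}=\sum_{n\in N_j}\chi(R_j(n))\psi(n)\,\delta_n .
\]
Let $\mathcal A$ be the span of the indicator functions of all progressions $a\Z+b\subset\Q$ with $a>0$. It has a basis consisting of the functions $u_{r,\alpha}$ that vanish off $r+\Z$ and satisfy $u_{r,\alpha}(r+n)=e^{2\pi i\alpha n}$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply case A of Lemma \ref{main} with $\nu_{j,\psi}=0$ for proper $R_j$, and with
\begin{equation}\label{pp}
 \nu_{j,\psi}=-\sum_p\sum_{l\ge2}\frac{(\chi(p)^k\psi(p))^l}{l}\,\delta_{p^l}\qquad\text{for }R_j=X^k .
\end{equation}
Let $R$ be as in \eqref{rel}, and expand the indicator of $A(R)$ in the basis $u_{r,\alpha}$. This shows that, on a half-line, the image of $\sum_n\chi(R(n))\delta_n$ under $t\mapsto at+b$ is a finite linear combination of translates of the measures $\mu_{j,\psi}$, or of their conjugates. The assertions for proper $R$ therefore follow from the lemma.

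For $R_j=X^k$ the lemma says that the logarithm of $\sum\chi(n)^k\psi(n)n^{-s}$ is entire. So these series are entire and zero-free. Hence $\sum_{n\equiv v\ (u)}\chi(n)^{k}n^{-s}$ is entire for coprime $u,v$ and $k\ge1$, and by conjugation also for $k\le-1$. The expansion
\begin{equation}\label{binom}
 (t+b)^{-s}=\sum_{l<l_0}\binom{-s}{l}b^lt^{-s-l}+O(t^{-\sigma-l_0}),\qquad(t\to\infty),
\end{equation}
holds locally uniformly in $s$ for every $l_0$. It shows that such a series remains entire when $n^{-s}$ is replaced by $(n-v)^{-s}$. This covers $R=c(uX+v)^k$.
\end{proof}

We turn to prescribed singularities. Call $f$ \emph{admissible} if
\[
 f(s)=\int_1^\infty q(t)t^{-s}\,dt+g(s),\qquad(\sigma>1),
\]
where $g$ is entire, $q$ is continuous, and
\[
 q(t)\ll\omega(t):=\exp\Big(-\frac{\log t}{(\log\log(t+20))^{1/3}}\Big).
\]
By Lemma \ref{adm}, every function analytic on a neighbourhood of $\sigma\ge1$ is admissible.

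Call a set $\RR$ of proper functions \emph{independent} if, within each class, the indicators of the progressions $A(R)$, $R\in\RR$, form a linearly independent family. The main example is a set of proper quotients of monic polynomials in $\Z[X]$ in which no two members satisfy $R'(X)=R(X+h)^{\pm1}$ with $h\in\Z$. To check this, suppose that two members of one class have the same $a$ in \eqref{rel}. Then $R'(X)=cR(X+h)^{\pm1}$ with $h\in\Q$. Here $c=1$, and $h$ is a difference of algebraic integers, so $h\in\Z$. Thus the differences $a$ are distinct. In a linear relation between the indicators, take the largest $a$ that occurs, multiply by $e^{-2\pi it/a}$ and sum over $t\in\Q\cap[0,T]$. Exactly one term is unbounded in $T$, which is impossible.

\begin{thm}\label{thm2}
Let $\RR$ be independent, and let $f$ and $f_R$, $R\in\RR$, be admissible. Then there is a $\chi$ for which all of the functions
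\[
 \log\zeta_\chi(s)-f(s),\qquad \zeta_\chi(s;R)-f_R(s)\quad(R\in\RR)
\]
are entire. If $\RR$ is not independent, this fails for some admissible choice of the $f_R$.
\end{thm}

\begin{proof}
Let $q$ and $q_R$ be the densities of $f$ and $f_R$, and fix a class. For $R\in\RR$ as in \eqref{rel}, consider the measure $\overline{\chi(c)}q_R(t)\,dt$ if the sign is $+$, and $\chi(c)\overline{q_R(t)}\,dt$ if it is $-$. Let $\nu(1_{A(R)})$ be its image under $t\mapsto at+b$. By independence $\nu$ extends linearly to $\mathcal A$, and we let it vanish on a fixed complement of the span of these indicators.

For $R_j=R_0(X+r)$ and $\psi(n)=e^{2\pi i\alpha n}$, let $\nu_{j,\psi}$ be the translate of $\nu(u_{r,\alpha})$ by $-r$, restricted to $[1,\infty)$. For $R_j=X^k$ use \eqref{pp}, adding $q(t)\,dt$ when $k=1$ and $\psi=1$. These measures satisfy the hypothesis of case B of Lemma \ref{main}. The resulting $\chi$ makes $\log\zeta_\chi-f$ entire. Expanding $1_{A(R)}$ in the basis $u_{r,\alpha}$ shows that $\zeta_\chi(s;R)-f_R(s)$ is entire too.

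For the converse, note that by \eqref{binom} the series $\zeta_\chi(s;R)$ is entire if and only if $\sum_{t\in A(R),\,t\ge1}\chi(R_0(t))t^{-s}$ is. Given a linear relation, we thus cannot have $f_R(s)=1/s$ for one function in it and $f_R=0$ for the others.
\end{proof}

\begin{thm}\label{thm3}
Let $\RR$ be independent. For each $R\in\RR\cup\{X\}$ let $U_R$ be a connected open set containing $\sigma>1$, and let $E_R\subset U_R\cap\{\sigma<1\}$ have no limit point in $U_R\cup(1+i\R)$. Prescribe a principal part at each point of $E_R$ for $R\in\RR$, and an integer order at each point of $E_X$. Then there is a $\chi$ such that:
\begin{enumerate}
\item for each $R\in\RR\cup\{X\}$, the maximal domain of meromorphy of $\zeta_\chi(s;R)$ is $U_R$;
\item for $R\in\RR$, the function $\zeta_\chi(s;R)$ has the prescribed principal parts and no other poles;
\item $\zeta_\chi$ has the prescribed orders on $E_X$ and no other zeros or poles.
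\end{enumerate}
\end{thm}

\begin{proof}
Fix $R$ and drop it from the notation. The set $E'$ of limit points of $E$ is closed and misses $U\cup\{\sigma\ge1\}$. For $R\in\RR$, the classical Mittag-Leffler theorem gives a meromorphic $F$ on $\C\setminus E'$ with exactly the required principal parts. By Lemma \ref{adm} it is admissible. For $R=X$, Weierstrass' theorem gives an $F$ with the required divisor, and a branch of $\log F$ is admissible.

If $U=\C$, put $G=0$. Otherwise enumerate $U\cap\Q(i)$ as $c_1,c_2,\dots$, and let $a_n$ be a boundary point of $U$ nearest to $c_n$. With $B$ from Lemma \ref{adm}, put
\[
 G(s)=\sum_{n}\lambda_nB\Big(\frac1{s-a_n}\Big),
\]
where the $\lambda_n$ are independent and uniform on $[0,2^{-n}]$. Then $G$ is admissible and analytic on $U$.

Consider $F+G$, or $Fe^G$ if $R=X$, on the disc $|s-c_n|<|a_n-c_n|$. The $n$th summand of $G$ has an essential singularity at $a_n$. So, once the other coefficients are fixed, at most one value of $\lambda_n$ allows a meromorphic extension to a larger concentric disc. By Fubini's theorem,\footnote{The event is Borel. It says that, for some $N$, the product with a monic polynomial of degree at most $N$ with zeros in $|s|\le N$ extends analytically, with bound $N$, to a disc whose radius is larger by $1/N$. For each $N$ this is a closed condition on $(\lambda_n)$, by Montel's theorem.} almost surely there is no such extension for any $n$, and then $U$ is the maximal domain. Apply Theorem \ref{thm2} with $f_R=F+G$ for $R\in\RR$, and with $f=\log F+G$ for $R=X$.
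\end{proof}

The correlations in the conjectures of Chowla and Elliott correspond to $R=\prod(X+h_i)^{e_i}$. For these, Theorem \ref{thm1} and Mellin inversion give the following.

\begin{cor}\label{cor1}
There is a $\chi$ such that, for all $k\ge2$, all integers $0\le h_1<\dots<h_k$ and all non-zero integers $e_1,\dots,e_k$,
\[
 \sum_{n\le x}\prod_{i=1}^k\chi(n+h_i)^{e_i}\ll x^{1/2-10^{-7}},\qquad
 \sum_{n}\phi\Big(\frac nx\Big)\prod_{i=1}^k\chi(n+h_i)^{e_i}\ll x^{-A}
\]
for every $\phi\in C_c^\infty(0,\infty)$ and $A>0$. The constants may depend on the $h_i$, the $e_i$, $\phi$ and $A$.
\end{cor}

The products with $h_1=0$ and $e_1>0$ form an independent set. So by Theorem \ref{thm3}, the analytic behaviour of the individual correlation series neither controls that of $\zeta_\chi$ nor is controlled by it.

\begin{cor}\label{cor2}
There is a $\chi$ for which $\zeta_\chi$ is entire and zero-free, while every correlation in Corollary \ref{cor1} has a Dirichlet series with natural boundary $\sigma=1$. There is another for which all these series are entire, while $\zeta_\chi$ has natural boundary $\sigma=1$.
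\end{cor}

Helson \cite{Helson} showed that $\zeta_\xi$ is almost surely analytic and zero-free for $\sigma>1/2$. Seip \cite{Seip} and Bochkov--Romanov \cite{BoRo} prescribed zeros and poles of $\zeta_\chi$ in substrips of $1/2<\sigma<1$. Andersson \cite{And} did so in the whole half-plane $\sigma<1$, and obtained arbitrary domains of meromorphy. The entire zero-free case, as he records, is due to Nazarov. Arbitrary domains for Dirichlet series with unrestricted coefficients go back to Bhowmik and Schlage-Puchta \cite{BhoS}. For the single series $\zeta_\chi$ we claim nothing new. From \cite{BoRo} and \cite{And} we take the representation of the target as a Mellin transform, and from \cite{And} the idea of matching more and more moments on short intervals.

For proper $R$ the closest earlier results concern random functions. Klurman, Shkredov and Xu \cite{KSX}, confirming a conjecture of Najnudel \cite{Naj}, proved that $x^{-1/2}\sum_{n\le x}\xi(P(n))$ is asymptotically Gaussian for every proper polynomial $P$. If $P$ is not a product of linear factors, they also found almost sure fluctuations of size $\sqrt{x\log\log x}$. The functions in Theorem \ref{thm1} therefore form a null set, although one lies very close to almost every $\xi$. Dirichlet characters do not give examples, since for a character modulo $h$ the series with $R=X/(X+h)$ has a pole at $s=1$. We know of no earlier $\chi$ for which all the correlation series continue across $\sigma=1/2$.

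The constructions in \cite{Seip,BoRo,And} use the Euler product, through which each prime acts essentially linearly and at a single point. For proper $R$, a prime $p$ affects $\chi(R(n))$ on whole residue classes, including some $n$ much smaller than $p$, and its effect depends on the other primes. We therefore choose all the values at once. We put $\chi(p)=\xi(p)e^{i\theta_p}$, with $\theta$ a combination of the gradients of the sums to be controlled. We show that one positive diagonal term describes the effect of $\theta$, and then solve the resulting infinite system by a fixed point theorem. The other terms are bounded uniformly in $\theta$ by counting integer points on curves. The Bombieri--Pila theorem was brought into this subject in \cite{KSX}, and Lemma \ref{pauc} adapts the divisibility method of Wang and Xu \cite{WX} to rational functions.

The exponent $10^{-7}$ has not been optimised. The proof needs the whole unit circle: we do not obtain $\chi$ with finitely many values, as Bochkov \cite{Boch} does for $\zeta_\chi$. The corresponding statement for $\chi(p)=\pm1$ is left open.

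The rest of the paper contains the lemmas. The first supplies admissible functions.

\begin{lem}\label{adm}
\textup{(i)} A function $f$ analytic on an open set containing $\sigma\ge1$ is admissible.

\textup{(ii)} There is a transcendental entire function $B$ such that, for $\Re a\le1$ and $\sigma>1$, we have $B(1/(s-a))=\int_1^\infty q_a(t)t^{-s}dt$, with $q_a$ continuous and $q_a\ll\omega$ uniformly in $a$.
\end{lem}

\begin{proof}
(i) Let $\Gamma$ be a piecewise smooth graph over the imaginary axis, oriented upwards and lying in $0<\Re z<1$, such that $f$ is analytic on $\Gamma$ and to its right. For $k\in\Z$ let $\Gamma_k$ be the part with $k\le\Im z\le k+1$, and put $\epsilon_k=1/(1+|k|)$. Let $\Phi_k$ be the normal distribution function with mean $\ell_k$ and variance $2\epsilon_k\ell_k$, so that
\[
 \int_\R\Phi_k(u)e^{zu}\,du=-z^{-1}e^{\ell_k(z+\epsilon_kz^2)},\qquad(\Re z<0).
\]
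Put $q_k(t)=\frac{\Phi_k(\log t)}{2\pi i}\int_{\Gamma_k}f(z)t^{z-1}dz$. For $\sigma>1$ we have $\int_1^\infty q_k(t)t^{-s}dt=f_k(s)-g_k(s)$, where
\[
 f_k(s)=\frac1{2\pi i}\int_{\Gamma_k}f(z)\frac{e^{\ell_k((z-s)+\epsilon_k(z-s)^2)}}{s-z}\,dz,
\]
and $g_k(s)=\int_0^1q_k(t)t^{-s}dt$ is entire.

Let $|k|$ be large and $|s|\le|k|^{1/2}$. Then the exponent in $f_k$ has real part at most $-\ell_k$, and $g_k(s)\ll_k\int_\R\Phi_k(u)e^{-u|k|^{1/2}}du\le e^{-\ell_k}$. Also, for every $k$, $q_k(t)\ll_k\Phi_k(\log t)t^{-c_k}$ on $t\ge1$, with $c_k>0$. Choosing each $\ell_k$ large enough, we get $|q_k|\le2^{-|k|}\omega$ on $t\ge1$ for all $k$, and $|f_k|+|g_k|\le2^{-|k|}$ on $|s|\le|k|^{1/2}$ for large $|k|$.

Now $\sum g_k$ is entire and $\tilde f=\sum f_k$ is analytic off $\Gamma$. Each $f_k$ differs from the Cauchy integral $\frac1{2\pi i}\int_{\Gamma_k}\frac{f(z)}{s-z}dz$ by an entire function, so $\tilde f$ jumps by $f$ across $\Gamma$. Hence the function equal to $\tilde f-f$ on the right of $\Gamma$ and to $\tilde f$ on the left is entire. We may therefore take $q=\sum q_k$.

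(ii) Let $\phi(u)=\prod_{n\ge2}(1-u/b_n)$ with $b_n=n(\log n)^{5/4}$. This is a transcendental entire function of exponential type zero. For large $u>0$,
\[
 \log|\phi(u)|\le-u\sum_{b_n\ge u}\frac1{b_n}+\sum_{b_n<u}\log\frac u{b_n}=-\frac{(4+o(1))u}{(\log u)^{1/4}} .
\]
The series $B(z)=\sum_{k\ge0}\phi^{(k)}(0)z^{k+1}$ is entire, and $B(1/z)=\int_0^\infty\phi(u)e^{-zu}du$ for $\Re z>0$. Take $q_a(t)=\phi(\log t)t^{a-1}$.
\end{proof}

We treat two cases in parallel. Put
\[
 \gamma=10^{-2},\qquad\beta=10^{-3},\qquad\eta=10^{-4},\qquad\delta=10^{-8},
\]
and define $w$ and $L=L(x)$ by
\begin{align*}
 \text{case A:}\qquad& w(t)=t^{-1/2+400\delta},&&L=x^\delta;\\
 \text{case B:}\qquad& w(t)=t^{-\kappa(t)},&&L=\exp\big(\log x/(\log\log x)^{3/4}\big).
\end{align*}
Here $\kappa(t)=1/4$ for $1\le t\le e^{e^{16}}$ and $\kappa(t)=(\log\log t)^{-1/2}$ afterwards. In both cases $w$ decreases, $t^{1/2}w(t)$ increases, $w(t)w(t')\le w(tt')$, and $w(x^a)=w(x)^{a+o(1)}$ for fixed $a>0$. Also $L\le x^\delta$ for large $x$.

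From now on $x$ and $x'$ are large powers of $2$. On $(x,2x]$ we handle the $R_j$ with $j\le K(x)$, and the $\psi$ with period dividing $m=K(x)!$, where the integer $K(x)$ increases slowly to infinity. We write $Y\lap Z$ if
\[
 |Y|\le Z\exp(C_K\log x/\log\log x)\qquad\text{for }x\ge C_K,
\]
where $K=K(x^2)$. The constant $C_K$ may depend on $K$ and on the data attached to $R_1,\dots,R_K$, but not on the choice of the function $K(\cdot)$. Only finitely many such estimates occur. We choose $K(\cdot)$ to grow so slowly that all their constants are at most $\log\log\log x$ for large $x$. The loss in $\lap$ is then $L^{o(1)}$. We may also assume that $R_1,\dots,R_K$ are positive and strictly monotone beyond $x^{1/200}$.

\begin{lem}\label{curve}
Let $R,R'\in\{R_1,\dots,R_K\}$, with at least one of them proper. Let $\lambda\in\Q^\times$ and $Y\le x^2$, and fix residue classes modulo positive integers $u$ and $u'$. The number of solutions of
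\[
 R(n)=\lambda R'(n')^{\pm1},\qquad x^{1/200}<n,n'\le Y,
\]
with $n$ and $n'$ in these classes is $\lap(1+Y/\min(u,u'))^{1/2}$, uniformly in $\lambda$. Here the solutions $n=n'$ of the equation $R(n)=R(n')$ are not counted.
\end{lem}

\begin{proof}
After clearing denominators we have a curve of degree $O_K(1)$. Bombieri and Pila \cite[Theorem 5]{BP} proved that an absolutely irreducible curve of degree $d\ge2$ has at most $N^{1/d}\exp(12\sqrt{d\log N\log\log N})$ integer points in a square of side $N\ge\exp(d^6)$. Parametrise the two residue classes and apply this to each non-linear component defined over $\Q$. Components not defined over $\Q$ have $O_K(1)$ rational points, by B\'ezout's theorem.

It remains to consider a line in the curve with at least two integer points. It is not parallel to an axis, since $R$ and $R'$ are non-constant. So it has the form $(aT+b,a'T+b')$, with integer coefficients, $a>0$ and $a'\ne0$. The corresponding affine map carries the set of zeros and poles of $R$ onto that of $R'$, so both functions are proper. If $a'>0$, they lie in the same class. The uniqueness in \eqref{rel} and the condition $r\in[0,1)$ in our list then force the excluded case. If $a'<0$, there are finitely many possible lines, independently of $\lambda$, and each has finitely many points with positive integer coordinates. For large $x$ none of these lies in our range.
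\end{proof}

\begin{lem}\label{pauc}
Let $R\in\{R_1,\dots,R_K\}$ be proper. The equation $R(n_1)R(n_2)=R(n_3)R(n_4)$ has $\lap x^{1.95}$ solutions in $(x,2x]$ with $\{n_1,n_2\}\ne\{n_3,n_4\}$.
\end{lem}

\begin{proof}
Let $F\in\Z[X]$ have simple roots exactly at the zeros and poles of $R$, so that $\deg F\ge2$. Its discriminant is non-zero, so it has $O_K(1)$ roots modulo each prime power. For $p>p_0(R)$ we have $v_p(R(n))\ne0$ if and only if $p\mid F(n)$. Let $\rho(n)$ be the product of the primes $p>p_0$ dividing $F(n)$. Whenever two of the $n_i$ are fixed, Lemma \ref{curve} applies to the other two, because its excluded solutions give $\{n_1,n_2\}=\{n_3,n_4\}$.

Each prime factor of $\rho(n_1)$ divides one of $F(n_2),F(n_3),F(n_4)$. So $\rho(n_1)=uu'u''$ with $u\ge u'\ge u''$, where the three factors divide these three values in some order. Given $n_1$, there are $\lap1$ such factorisations. Choosing first the variable that belongs to $u$, we find
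\[
 \lap(1+x/u)(1+x/u'')^{1/2}
\]
solutions for each factorisation. This is $\ll x^{0.95}$ if $u\ge x^{0.55}$. Since $u^2u''\ge\rho(n_1)$, it is also $\ll x^{0.95}$ if $\rho(n_1)\ge x^{1.1}$.

By symmetry we may now suppose that every $n_i$ lies in the set $\mathcal B$ of those $n$ for which $\rho(n)<x^{1.1}$ and all prime factors of $F(n)$ are below $x^{0.55}$. For $n\in\mathcal B$ write $|F(n)|=ab^2$ with $a$ squarefree. Then $a\ll x^{1.1}$ and $b\gg x^{0.45}$, so $b$ has a divisor $b'\in[x^{0.3},x^{0.6}]$. Hence $\#\mathcal B\lap\sum_{b'}(1+x/b'^2)\ll x^{0.7}$. Fixing two variables in $\mathcal B$ and using Lemma \ref{curve}, we find $\lap x^{1.9}$ further solutions.
\end{proof}

Divide $(x,2x]$ into $\lceil L^{100}\rceil$ half-open \emph{blocks} of equal length $H$. Let $j\le K(x)$ and write $R=R_j$. A \emph{segment} is the intersection of $N_j$, a residue class modulo $m$ and a subinterval of a block. Let $\PP(j,x)$ be the set of primes in $(y,2y]$, where $y=x/L^{103}$ if $R$ is proper and $y=x$ otherwise. These primes will control $\chi(R(n))$ on $(x,2x]$, with the weight
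\[
 W(n)=\sum_{p\in\PP(j,x)}v_p(R(n))^2 .
\]

A \emph{part} of $R(n)$ is a rational number $d=\prod_{p\in T}p^{v_p(R(n))}$, where $T$ is a set of primes with $v_p(R(n))\ne0$. We write $d\,\|\,R(n)$ and $\rad d=\prod_{p\in T}p$. For $n\in(x,2x]$ we use three standard facts:
\begin{itemize}
\item $R(n)$ has $\lap1$ parts, and the product of its non-zero $|v_p|$ is $\lap1$, by the divisor bound.
\item The $n$ with a given part $d$ lie in $\lap1$ residue classes modulo $\rad d$.
\item In all, $\lap Q$ different parts have $\rad d\le Q$, since $\lap1$ integers up to $x^{O_K(1)}$ share a given radical.
\end{itemize}
For a segment $A$ put
\[
 S(d;A)=\sum_{n\in A,\ d\|R(n)}\xi(R(n)).
\]

A part $d$ is \emph{small} if $\rad d\le x^\gamma$ and \emph{large} if $\rad d>x^{1+\eta}$. Otherwise write $d=p^vd_1$, where $p$ is the largest prime occurring in $d$ and $v=v_p(d)$. Then $d$ is \emph{linear} if $\rad d_1\le x^\beta$, and \emph{bilinear} if not.

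For each bilinear $d$ fix a factorisation $d=d'd''$ into coprime parts with $\rad d'>x^\beta$ and $\rad d''>x^\beta$. If $p>x^\beta$ we take $d'=p^v$. Otherwise we collect primes until $x^\beta<\rad d'\le x^{2\beta}$. Let $M(A)$ be the matrix with entry $S(d'd'';A)$ at the chosen pairs $(d',d'')$, and zero elsewhere.

Finally, call $(j',x')$ \emph{visible} if $j'\le K(x')$ and $\PP(j',x')$ meets $(x^{\gamma-\beta},x^{1+\eta}]$. Write $R'=R_{j'}$, and let $y'$ be the corresponding value of $y$. Then
\begin{equation}\label{vis}
 x^{\gamma-\beta}/2\le x'\le x^{1+2\eta},\qquad x'/y'\le x^\eta ,
\end{equation}
so there are $\lap1$ visible pairs. For a segment $A'$ belonging to $(j',x')$ let
\[
 U^\pm(d_1,d_2;A,A')=\sum_{n,n',p}v_p(R(n))\,v_p(R'(n'))\,\xi\big(R(n)R'(n')^{\pm1}\big).
\]
The sum is over $n\in A$, $n'\in A'$ and $p\in\PP(j',x')$ such that $d_2\,\|\,R'(n')$ and $R(n)$ has a linear part whose decomposition is $p^vd_1$. In $U^-$ we omit the \emph{diagonal} terms, which are those with $j'=j$ and $n'=n$.

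\begin{lem}\label{rand}
For almost every $\xi$ the following hold for all large $x$, all $j\le K(x)$, all segments $A$ and all visible $(j',x')$:
\begin{gather}
 \sum_d|S(d;A)|^2\lap(xH)^{1/2},\label{r1}\\
 \|M(A)\|_{\ell^2\to\ell^2}\lap x^{1/2-\beta/4},\label{r2}\\
 \sum_{\rad d_1,\,\rad d_2\le x^\beta}\ \max_{A'}|U^\pm(d_1,d_2;A,A')|\lap(xx')^{1/2}x^{\beta-\gamma/4}.\label{r3}
\end{gather}
\end{lem}

\begin{proof}
Call a segment \emph{standard} if its interval is the intersection of a block with some $(u2^l,(u+1)2^l]$, where $u,l\ge0$ are integers and $2^l\le x$. Every segment is a disjoint union of $O(\log x)$ standard ones, and every $n$ lies in $O(\log x)$ of them. We shall bound the expectations of sums over all standard segments. Markov's inequality, with a loss that is $\lap1$, and the Borel--Cantelli lemma then give the result. We use that $\mathbb E\,\xi(r)=0$ for positive rationals $r\ne1$.

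For \eqref{r1}, the expectation of $\sum_A(\sum_d|S(d;A)|^2)^2$ is $\lap$ the number of solutions of $R(n_1)R(n_2)=R(n_3)R(n_4)$ with all $n_i\in N_j$ in one block. There are $O(xH)$ trivial solutions. For proper $R$, Lemma \ref{pauc} gives $\lap x^{1.95}\le xH$ others. For $R=X^k$ there are no others, as the $n_i$ are primes.

For \eqref{r2} we may suppose that $R$ is proper, since otherwise there are no bilinear parts. We have $\|M\|^4\le\operatorname{tr}((MM^*)^2)$. The expectation of the sum of these traces is $\lap$ the number of solutions of the same equation in which $R(n_1)$ shares a part of radical greater than $x^\beta$ with each of $R(n_3)$ and $R(n_4)$. In a trivial solution $R(n_1)$ then shares such a part with $R(n_2)$, which leaves $\lap x^{2-\beta}$ possibilities. The other solutions number $\lap x^{1.95}$.

For \eqref{r3}, call $(n,n')$ \emph{linked} if some $p\in\PP(j',x')$ occurs in both $R(n)$ and $R'(n')$. Here $n\in N_j\cap(x,2x]$ and $n'\in N_{j'}\cap(x',2x']$. By \eqref{vis} there are $\lap x^{1+\eta}$ linked pairs. The expectation of $\sum_{d_1,d_2,A,A'}|U^\pm|^2$ is $\lap\mathcal N$, where $\mathcal N$ counts the solutions of
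\[
 R(n_1)R'(n_1')^{\pm1}=R(n_2)R'(n_2')^{\pm1}
\]
in linked pairs $(n_1,n_1')$ and $(n_2,n_2')$, which are non-diagonal when the sign is $-$. There are $\lap x^{2\beta}$ pairs $(d_1,d_2)$. By the Cauchy--Schwarz inequality it therefore suffices to show that $\mathcal N\lap xx'x^{-\gamma/2}$.

Suppose first that $x'\ge x^{3/4}$. If $R$ or $R'$ is proper, fix $(n_1,n_1')$ and apply Lemma \ref{curve} to $(n_2,n_2')$. This gives $\mathcal N\lap x^{3/2+2\eta}$, which is enough. If $R=X^k$ and $R'=X^{k'}$, then linked pairs have $n=n'$, and the exponent $k\pm k'$ is non-zero for the terms retained. So $\mathcal N\le x$.

Suppose next that $x'<x^{3/4}$. Then linked pairs exist only if $R$ is proper. If $n_1'=n_2'$, then $n_1=n_2$. Otherwise fix $n_1'$, $n_2'$ and the two linking primes. Then $n_1$ and $n_2$ lie in $\lap1$ residue classes modulo these primes, and $R(n_1)=\lambda R(n_2)$ with a fixed $\lambda\ne1$. By Lemma \ref{curve} and \eqref{vis},
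\[
 \mathcal N\lap x^{1+\eta}+x'^2(x/y')^{1/2}\ll xx'\big(x^{-\gamma+\beta+\eta}+x^{-1/8+\eta}\big),
\]
which is again enough.
\end{proof}

Fix $\xi$ as in Lemma \ref{rand}, and then a large power of two $x_0$. For $x\ge x_0$, $j\le K(x)$ and a block $I\subset(x,2x]$, let $V_{j,I}$ be the space of families $g=(g_a)$ of complex polynomials of degree at most $L$. The index $a$ runs through the residue classes modulo $m$, and only through the reduced ones if $R_j$ is not proper. Put $g(n)=g_a(n)$ for $n\in N_j\cap I$ in the class $a$, and let $\|g\|=\max_a\sup_I|g_a|$. The total variation of $g_a$ on $I$ is $O(L\|g\|)$, because its real and imaginary parts each consist of at most $L$ monotone pieces.

A \emph{control} is a choice of $g_{j,I}\in V_{j,I}$, for all these $j$ and $I$, such that
\begin{equation}\label{ball}
 \|g_{j,I}\|\le w(x)L^{-200}.
\end{equation}
We write $g_j(n)=g_{j,I}(n)$ for $n\in I$. Given a control and a $\chi$, define
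\begin{equation}\label{theta}
 \Theta_p(g,\chi)=2\sum_{\substack{x\ge x_0,\ j\le K(x)\\ p\in\PP(j,x)}}\ \sum_{n\in N_j\cap(x,2x]}v_p(R_j(n))\,\Im\big(g_j(n)\overline{\chi(R_j(n))}\big).
\end{equation}
This is a finite sum. For each $x$ it has $\lap L^{103}$ non-zero terms, and $w(x)\le2w(p)$ because $p\le2x$. So the terms with a given $x$ contribute at most $w(p)L^{-90}$, even when each is replaced by $2|v_p(R_j(n))g_j(n)|$. Summing over $x\ge x_0$ gives
\begin{equation}\label{size}
 |\Theta_p(g,\chi)|\le2\sum_{x,j}\sum_n|v_p(R_j(n))g_j(n)|\le w(p).
\end{equation}

The next lemma is the heart of the argument. Put
\[
 \EE=x^{1/2}L^{-21}\quad\text{in case A},\qquad \EE=xw(x)^{1+\eta/2}\quad\text{in case B}.
\]

\begin{lem}\label{key}
Let $g$ be a control. Suppose that $\chi(p)=\xi(p)e^{i\theta_p}$, where $\theta_p=\Theta_p(g,\chi)$ for every $p$. Then, for $x\ge x_0$, $j\le K(x)$ and every segment $A$,
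\[
 \sum_{n\in A}\big(\chi(R_j(n))-W(n)g_j(n)\big)\lap\EE ,
\]
uniformly in $g$ and $\chi$.
\end{lem}

\begin{proof}
Put $h(d)=\prod_{p\mid\rad d}(e^{iv_p(d)\theta_p}-1)$. By \eqref{size} we have $h(d)\lap w(\rad d)$, and
\begin{equation}\label{exp}
 \chi(R(n))=\xi(R(n))\sum_{d\|R(n)}h(d),\qquad\sum_{n\in A}\chi(R(n))=\sum_dh(d)S(d;A).
\end{equation}
Since $t^{1/2}w(t)$ increases, a dyadic decomposition gives
\begin{equation}\label{l2}
 \sum_{\rad d\le Q}w(\rad d)^2\lap Qw(Q)^2,\qquad(1\le Q\le x^2).
\end{equation}
We use \eqref{r1} and \eqref{l2} for $\rad d\le x$, and the bound $\sum_d|S(d;A)|\lap x$ for the remaining $d$. This gives
\begin{equation}\label{triv}
 \sum_dw(\rad d)|S(d;A)|\lap xw(x).
\end{equation}
We now treat the four kinds of parts in \eqref{exp}. Write $\EE_0=xw(x)^{1+\eta/2}$, and note that $\EE_0\ge x^{1-\eta}w(x)$.

\emph{Small parts.} By \eqref{r1} and \eqref{l2} these contribute $\lap(xH)^{1/4}x^{\gamma/2}w(x^\gamma)$.

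\emph{Large parts.} These contribute $\lap xw(x^{1+\eta})\le\EE_0$.

\emph{Bilinear parts.} Here $h(d)=h(d')h(d'')$. Restrict $\rad d'$ to $(Q',2Q']$ and $\rad d''$ to $(Q'',2Q'']$, where $Q'Q''\le x^{1+\eta}$. By \eqref{r2} and \eqref{l2}, each of these $O(\log^2x)$ ranges contributes
\[
 \lap x^{1/2-\beta/4}(Q'Q'')^{1/2}w(Q'Q'')\le x^{1+\eta/2-\beta/4}w(x)\le\EE_0 .
\]

\emph{Linear parts.} Let $d=p^vd_1$. Then $x^{\gamma-\beta}<p\le x^{1+\eta}$, so only visible pairs $(j',x')$ occur in the formula \eqref{theta} for $\theta_p$. In that formula, replace each $\chi(R'(n'))$ by
\[
 \xi(R'(n'))\sum_{d_2\|R'(n'),\ \rad d_2\le x^\beta}h(d_2),
\]
and call the result $\tilde\theta_p$. By \eqref{exp} and \eqref{size} we have $\theta_p-\tilde\theta_p\lap w(p)w(x^\beta)$. Also $e^{iv\theta_p}-1-iv\theta_p\lap w(p)^2$. Hence
\[
 h(d)-iv\tilde\theta_ph(d_1)\lap w(\rad d)w(x^\beta).
\]
By \eqref{triv}, replacing $h(d)$ by $iv\tilde\theta_ph(d_1)$ costs $\lap xw(x)w(x^\beta)\le\EE_0$.

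Now insert the definition of $\tilde\theta_p$, and use $2i\Im z=z-\bar z$. We obtain the terms of $U^-$ with the weights $h(d_1)\overline{h(d_2)}g_{j'}(n')$, the terms of $U^+$ with the weights $-h(d_1)h(d_2)\overline{g_{j'}(n')}$, and the diagonal terms.

In the first two groups we remove $g_{j'}$ by partial summation on each block and residue class. By \eqref{ball} this costs a factor $\lap L(x')^{101}w(x')L(x')^{-200}\le w(x')$. By \eqref{r3} and \eqref{vis}, these groups contribute
\[
 \lap\max_{x'}\,w(x')(xx')^{1/2}x^{\beta-\gamma/4}\le x^{1+\eta+\beta-\gamma/4}w(x)\le\EE_0 .
\]
The diagonal terms add up to
\[
 \sum_{n\in A}g_j(n)\sum_{p\in\PP(j,x)}v_p(R(n))^2\Big(\sum_{d_1}h(d_1)\Big)\overline{\Big(\sum_{d_2}h(d_2)\Big)} .
\]
Since $x^\gamma<p\le2x$, each inner sum runs over a set of parts of $R(n)$ that includes all those with radical at most $x^\eta/2$. By \eqref{exp}, each therefore differs from the unimodular number $\chi(R(n))/\xi(R(n))$ by $\lap w(x^\eta/2)$. As $|g_j(n)|\le w(x)$, the diagonal terms equal $\sum_{n\in A}W(n)g_j(n)$ up to an error $\lap\EE_0$.

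The total error is $\lap(xH)^{1/4}x^{\gamma/2}w(x^\gamma)+\EE_0$. In case B this is $\ll\EE$, because $w(x)=x^{-o(1)}$. In case A the first term is at most $x^{1/2}L^{-25}L^{400\gamma}=\EE$, and the second is at most $x^{1/2-\eta/5}L^{400}\le\EE$.
\end{proof}

\begin{lem}\label{gram}
For $g\in V_{j,I}$ we have $HL^{-2}\|g\|^2\lap\sum_{n\in N_j\cap I}W(n)|g(n)|^2$.
\end{lem}

\begin{proof}
Markov's inequality for polynomials gives $|g_a'|\le2L^2\|g\|/H$ on $I$. So for some $a$ we have $|g_a|\ge\|g\|/2$ on an interval $J\subset I$ of length $H/(4L^2)$. It suffices to show that the sum of $W(n)$ over the $n\in N_j\cap J$ in the class $a$ is $\gg_K|J|/\log x$.

For $R_j=X^k$ we use the prime number theorem for short intervals in progressions \cite[Chapter IX]{Pra}. It says that, for fixed $m$ and large $x$, a subinterval $J$ of $(x,2x]$ with $|J|\ge x^{0.9}$ contains $\gg_m|J|/\log x$ primes in each reduced class.

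For proper $R_j$, let $F$ be as in the proof of Lemma \ref{pauc}. By the prime ideal theorem, $F$ has a root modulo $\gg_K y/\log y$ primes $p\in(y,2y]$. Since $|J|\ge yL/8\ge4my$, each such $p$ occurs in $R_j(n)$ for $\gg|J|/(my)$ integers $n\in J$ of the class $a$. Summing over $p$ completes the proof.
\end{proof}

\begin{lem}\label{main}
For each $j$ and $\psi$ let $\nu_{j,\psi}$ be a locally finite complex measure on $[1,\infty)$. It may depend on $\chi$, provided that the integrals of polynomials over bounded intervals are continuous in $\chi$ for the product topology. Suppose that, uniformly in $\chi$, for large $t$ and $t^{1/2}\le h\le t$,
\[
 |\nu_{j,\psi}|((t,t+h])\ll_{j,\psi}
 \begin{cases}ht^{-1/2}\log t&\text{in case A},\\ ht^{-2(\log\log t)^{-1/2}}&\text{in case B}.\end{cases}
\]
Then for almost every $\xi$ there is a $\chi$ with $|\chi(p)-\xi(p)|\le w(p)$ for all $p$, such that
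\[
 D(s)=\int_{t>1+|b|}(t+b)^{-s}\,d(\mu_{j,\psi}-\nu_{j,\psi})(t)
\]
extends to an entire function for all $j$, $\psi$ and real $b$. In case A we also have
\[
 D(s)\ll_{j,\psi,b}(2+|s|)^{C(1+|\sigma|)},\qquad(\mu_{j,\psi}-\nu_{j,\psi})([1,t])\ll_{j,\psi}t^{1/2-10^{-7}},
\]
with $C$ absolute.
\end{lem}

\begin{proof}
Every $\phi\in V_{j,I}$ has a unique expansion $\phi_a=\sum_\psi\psi(a)\phi^\psi$ over the $\psi$ with period dividing $m$. The $\phi^\psi$ are polynomials with $\sup_I|\phi^\psi|\le\|\phi\|$. Put $\nu(\phi)=\sum_\psi\int_I\phi^\psi\,d\nu_{j,\psi}$. By hypothesis, $\nu(\phi)\lap\EE\|\phi\|$.

Let $\mathcal K$ be the set of pairs $(\theta,g)$, where $g$ is a control and $\theta_p\in[-w(p),w(p)]$ for all $p$. It is convex, and compact in the product topology. Given $(\theta,g)\in\mathcal K$, let $\chi(p)=\xi(p)e^{i\theta_p}$. By Lemma \ref{gram} there is a unique $g^*_{j,I}\in V_{j,I}$ such that
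\begin{equation}\label{star}
 \sum_{n\in N_j\cap I}W(n)g^*_{j,I}(n)\phi(n)=\nu(\phi)-\sum_{n\in N_j\cap I}\big(\chi(R_j(n))-W(n)g_j(n)\big)\phi(n)
\end{equation}
for all $\phi\in V_{j,I}$. Map $(\theta,g)$ to the pair consisting of $(\Theta_p(g,\chi))_p$ and the radial projections of the $g^*_{j,I}$ onto the balls \eqref{ball}. This map is continuous, and by \eqref{size} it takes $\mathcal K$ into itself. By the Schauder--Tychonoff theorem it has a fixed point.

At the fixed point Lemma \ref{key} applies. By partial summation, the right side of \eqref{star} is then $\lap L\EE\|\phi\|$. Taking $\phi=\overline{g^*_{j,I}}$ and using Lemma \ref{gram}, we get
\begin{equation}\label{gstar}
 \|g^*_{j,I}\|\lap L^3\EE/H .
\end{equation}
The right side is $\ll x^{-1/2}L^{82}=w(x)L^{-318}$ in case A, and $\ll L^{103}w(x)^{1+\eta/2}$ in case B, where $L=w(x)^{-o(1)}$. So, for large $x_0$, every $g^*_{j,I}$ already satisfies \eqref{ball}. The projections do nothing, and $g^*_{j,I}=g_{j,I}$.

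Fix $j$ and $\psi$, and write $\mu=\mu_{j,\psi}-\nu_{j,\psi}$. Equation \eqref{star} now says that, for all large $x$ and every block $I\subset(x,2x]$,
\begin{equation}\label{mom}
 \int_IP\,d\mu=0\qquad\text{for all polynomials $P$ of degree at most $L$.}
\end{equation}
Let $t_0$ be the left endpoint of $I$. On the disc $|t-t_0|\le x/(2|s|+4)$ the function $(t+b)^{-s}$ is analytic and bounded by $e^2(3x)^{|\sigma|}$. If $L^{100}\ge4|s|+8$, then $I$ lies within half that radius, so the Taylor polynomial of degree $\lfloor L\rfloor$ has error $\ll(3x)^{|\sigma|}2^{-L}$ on $I$. Since $|\mu|((x,2x])\ll x$, it follows from \eqref{mom} that
\[
 \int_{(x,2x]}(t+b)^{-s}\,d\mu(t)\ll(3x)^{1+|\sigma|}2^{-L}.
\]
The sum over $x$ converges locally uniformly in $s$, so $D$ is entire.

In case A we have $L=x^\delta$, and the sum of these bounds is $\ll(2+|\sigma|)^{C(1+|\sigma|)}$. The remaining $x$ are either bounded in terms of $j,\psi,b$, or at most $(4|s|+8)^{1/(100\delta)}$. Estimating them trivially gives the stated bound for $D$.

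Finally, by \eqref{mom} the complete blocks contribute $O(1)$ to $\mu([1,t])$. The incomplete block consists of at most $m$ segments, on each of which $\psi$ is constant. By Lemma \ref{key}, \eqref{gstar} and the hypothesis on $\nu_{j,\psi}$, it contributes $\lap L^3\EE$. In case A this is $x^{1/2-18\delta}$, and the last assertion follows.
\end{proof}

\end{document}
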